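# The local-time Kirchhoff problem for fully nonlinear parabolic equations with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez and Ohavi studied linear parabolic equations on a star-shaped network with a local-time Kirchhoff condition, assuming Lipschitz coefficients and compatible data. We prove existence, uniqueness and an optimal $C^{1+\gamma}$ estimate at the vertex for fully nonlinear equations, nonlinear vertex conditions and continuous data. The only regularity required of the coefficients is in time, at the vertex. We also correct the terminal condition of their theorem, and prove weak uniqueness for the associated spider diffusion with measurable coefficients.

## 1. Introduction and results

Fix $I\ge1$ and $T,R,K>0$. We seek functions $u_1,\dots,u_I$ on $[0,T]\times[0,R]\times[0,K]$ with a common value $w(t,l)$ at the vertex $x=0$. Write $Du=(\partial_xu_i(t,0,l))_{i\le I}$. The problem is

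$$
\begin{gathered}
\partial_tu_i=F_i(t,x,l,u_i,\partial_xu_i,\partial_x^2u_i),\\
u_i(t,0,l)=w(t,l),\qquad \partial_xu_i(t,R,l)=0,\qquad u_i(0,x,l)=g_i(x,l),
\end{gathered}\tag{1.1}
$$

$$
\partial_lw+H(t,l,w,Du)=0,\qquad w(t,K)=\psi(t).\tag{1.2}
$$

The *linear case* is $F_i(\cdot,z,p,q)=a_iq-b_ip-c_iz+f_i$ and $H(\cdot,z,p)=\sum_i\alpha_ip_i-c_0z-\phi$.

### 1.1. Previous results

Martinez and Ohavi [MO1, Theorem 2.4] treat the linear case under the following hypotheses:

- all coefficients are Lipschitz in all variables;
- every $a_i$ and every $\alpha_i$ has a positive lower bound, and $c_0\ge0$;
- $g$ is Lipschitz, has bounded second derivative in $x$, and satisfies the Neumann and vertex conditions.

Their solution has bounded $\partial_tu$ and $\partial_x^2u$, and $\partial_lu\in L^q$ for $q<\infty$. They prescribe $u(\cdot,\cdot,K)$ on the whole star, which is overdetermined (Corollary C). In [MO2] they prove well-posedness of the spider martingale problem with Lipschitz coefficients.

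For Bellman equations with a local-time condition, Ohavi [O2, O3] proves comparison for viscosity solutions and characterizes the value function. Without the variable $l$, see [vB, O1] for classical solutions and [BLT, O4] for viscosity solutions. Frikha and Li [FL] prove weak uniqueness for diffusions on the line, without a skew term, whose diffusion coefficient is a Hölder function of position and local time.

To my knowledge, [MO1] is still the strongest existence result for solutions of (1.1)–(1.2) that are differentiable at the vertex.

### 1.2. Hypotheses

Let $0<\lambda\le\Lambda$, $0<\gamma<1$ and $\theta=(1+\gamma)/2$. Let $\omega$ be bounded and nondecreasing, with $\omega(0+)=0$. On $\mathbb R^I$ we use the maximum norm and write $\mathbf 1=(1,\dots,1)$. The functions $F_i$ and $H$ are Borel.

**(F1)** $F_i$ is $\Lambda$-Lipschitz in each of $z,p,q$; the map $q\mapsto F_i-\lambda q$ is nondecreasing; and $|F_i(t,x,l,0,0,0)|\le\Lambda$.

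**(F2)** If $x\le\rho$ and $|t-t'|\le\rho^2$, then $|F_i(t,x,l,0,0,q)-F_i(t',x,l,0,0,q)|\le\omega(\rho)|q|+\Lambda$.

**(H1)** $H$ is $\Lambda$-Lipschitz in $z$ and in $p$; it is nondecreasing in each $p_i$; and $|H(t,l,0,0)|\le\Lambda$.

**(H2)** The map $s\mapsto H(t,l,z,p+s\mathbf 1)-\lambda s$ is nondecreasing.

**(H3)** $|H(t,l,z,p)-H(t',l,z,p)|\le\Lambda|t-t'|^{\gamma/2}(1+|z|+|p|)$.

No convexity is assumed, so both Bellman and Isaacs operators are allowed. In the linear case it suffices that the coefficients be bounded and Borel, that $a_i\ge\lambda$, $\alpha_i\ge0$ and $\sum\alpha_i\ge\lambda$, and that

$$
\begin{gathered}
|a_i(t,x,l)-a_i(t',x,l)|\le\omega(\rho)\quad\text{for }x\le\rho,\ |t-t'|\le\rho^2,\\
\alpha_i,\ c_0,\ \phi\ \text{ are $\gamma/2$-Hölder in $t$, uniformly in $l$.}
\end{gathered}\tag{1.3}
$$

The data are *admissible* if $g$ is bounded and Borel, the functions $g_i(\cdot,l)$ are equicontinuous, $g_i(0,l)=g_0(l)$ for all $i$, and $g_0,\psi$ are continuous with $\psi(0)=g_0(K)$.

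They are *compatible* if moreover the $g_i(\cdot,l)$ are bounded in $W^{2,\infty}(0,R)$, $\partial_xg_i(R,l)=0$, $\psi\in C^\theta[0,T]$, and

$$
g_0(l)=\psi(0)+\int_l^KH(0,l',g_0,Dg)\,dl'.\tag{1.4}
$$

A *solution* is a bounded Borel function $u$ with these properties:

1. For every $l\in[0,K]$, $u_i(\cdot,\cdot,l)$ is continuous, lies in $W^{1,2}_2((\tau,T)\times(\tau,R))$ for all $\tau>0$, and satisfies (1.1). The equation holds a.e., and the Neumann condition holds in the trace sense.
2. $w$ is continuous on $[0,T]\times[0,K]$, and $w(\cdot,K)=\psi$.
3. On $(0,T]\times[0,K)$, $Du$ exists, is locally bounded and is continuous in $t$. For every $t>0$, the equation in (1.2) holds in integrated form on compact subintervals of $[0,K)$.

### 1.3. Results

**Theorem A.** *Assume (F1), (F2) and (H1)–(H3). For all admissible data, (1.1)–(1.2) has exactly one solution. Moreover:*

*(a) The map $(g,\psi)\mapsto u$ preserves order and is Lipschitz for the supremum norms.*

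*(b) For $\tau>0$, $t,t'\in[\tau,T]$, $x\in[0,R]$ and $l\le K-\tau$,*

$$
|u_i(t',x,l)-w(t,l)-x\,\partial_xu_i(t,0,l)|\le C_\tau\,(x^2+|t-t'|)^{\theta}.\tag{1.5}
$$

*Here $C_\tau$ depends on the data only through their supremum norms. For compatible data, (1.5) also holds with $\tau=0$ and a constant depending on the data.*

*(c) If $F_i,H,g$ are continuous in $l$, then $u$ is continuous. On $(0,T]\times[0,K)$, the functions $Du$ and $\partial_lw$ are then continuous and the vertex equation holds everywhere.*

By (1.5), $w$ is locally $\theta$-Hölder in $t$ and $Du$ is locally $\gamma/2$-Hölder in $t$. Section 7 shows that the exponent in (1.5) is optimal, and that existence fails if (H3) is weakened to continuity.

Lipschitz dependence on time alone gives bounded derivatives, even without (H2).

**Theorem B.** *Assume (F1), (H1), and*

$$
\begin{aligned}
|F_i(t,x,l,z,p,q)-F_i(t',x,l,z,p,q)|&\le\Lambda|t-t'|(1+|z|+|p|+|q|),\\
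|H(t,l,z,p)-H(t',l,z,p)|&\le\Lambda|t-t'|(1+|z|+|p|).
\end{aligned}
$$

*For compatible data with $\psi$ Lipschitz there is exactly one solution, and $\partial_tu,\partial_xu,\partial_x^2u,\partial_lw$ are bounded.*

The next result covers the setting of [MO1], whose proof also uses a bound on $\partial_t\psi$.

**Corollary C.** *Consider the linear case with Lipschitz coefficients, $a_i\ge\lambda$ and $\alpha_i\ge0$. Let the data be compatible and Lipschitz.*

*(a) The solution lies in the class of [MO1, Definition 2.1] for every exponent. On the closed domain, $u$ is Lipschitz and $\partial_xu,\partial_lw$ are $1/2$-Hölder.*

*(b) If $a_i,b_i,c_i,f_i,g_i$ have continuous derivatives in $l$, then $\partial_lu$ exists and is continuous on the closed domain.*

*(c) Let $\Psi_i(\cdot,0)=\psi$. The problem with the stronger terminal condition $u_i(\cdot,\cdot,K)=\Psi_i$ is solvable in that class if and only if $\Psi$ solves (1.1) at $l=K$.*

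For example, take $a_i=\alpha_i=1$, all other coefficients zero, $g=0$ and $\Psi_i(t,x)=t$. These data satisfy the hypotheses of [MO1, Theorem 2.4], but by (c) there is no solution. That theorem must therefore be read with the terminal condition in (1.2).

For the last result, let the edges be half-lines and let $l\in[0,\infty)$. A *spider* is a continuous process $(X_s,\ell_s)_{s_0\le s\le T}$, with $X_s=(x_s,i_s)$ in the star, such that $\ell$ is nondecreasing, $\ell$ increases only when $x_s=0$, and

$$
\varphi(X_s)-\int_{s_0}^s(a_{i_t}\varphi_{i_t}''+b_{i_t}\varphi_{i_t}')(t,x_t,\ell_t)\,dt-\int_{s_0}^s\sum_j\alpha_j(t,\ell_t)\varphi_j'(0)\,d\ell_t
$$

is a local martingale for every continuous $\varphi$ that is $C^2$ on each closed ray. At the vertex we set $i_s=1$. This is the martingale problem of [MO2].

**Theorem D.** *Let the coefficients be Borel, with $\lambda\le a_i\le\Lambda$, $|b_i|\le\Lambda$, $\alpha_i\ge0$ and $\sum\alpha_i=1$. Let $a_i,\alpha_i$ satisfy (1.3). Then any two spiders with the same starting time and point have the same law.*

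Theorem D asserts uniqueness only. I do not know whether (F2) can be removed from Theorem A.

**Method.** We treat (1.2) as an evolution in $l$ for $w(\cdot,l)$ and propagate a Hölder modulus in $t$, in the spirit of [IL, KNV]. Since $2^\theta<2$, two consecutive time increments cannot both be extremal. The Harnack inequality and a Hopf barrier turn this into a strict inequality for $Du$, which absorbs the roughness of $H$. The time dependence of $F_i$ is treated as a small integral perturbation, as in [Ca].

## 2. Preliminaries

Constants $C$ and $\kappa>0$ may change from line to line. Unless stated otherwise, they depend only on $\lambda,\Lambda,\gamma,\omega,T,R,K$.

For a rectangle $P$ in the $(t,x)$-plane, $\partial_pP$ is its bottom together with its lateral sides. Let $\mathcal W(P)$ consist of the functions in $C(\overline P)$ that lie in $W^{1,2}_2(P')$ for all rectangles $P'\subset P$ at positive distance from $\partial_pP$. It is a separable Fréchet space.

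The letter $\mathcal L$ denotes any operator

$$\mathcal Lv=v_t-av_{xx}-bv_x-cv$$

with measurable coefficients satisfying $\lambda\le a\le\Lambda$ and $|b|,|c|\le\Lambda$. We write $\mathcal L_0$ when $c=0$. By (F1), the difference of two solutions of one edge equation satisfies $\mathcal Lv=0$ for some such $\mathcal L$.

We use two classical theorems; see [Kr1, KS] and [Li, Chapter VII].

**Maximum principle.** For $v\in\mathcal W(P)$,

$$
\sup_Pv\le C\Big(\sup_{\partial_pP}v^++\|(\mathcal Lv)^+\|_{L^2(P)}\Big).\tag{2.1}
$$

Here $C$ depends on $P$ only through an upper bound for its sides.

**Harnack inequality.** If $v\in\mathcal W((-4,0)\times(1,3))$ is nonnegative and $v_t=av_{xx}$, then

$$
v(-3,2)+v(-2,2)\le C\min_{-1\le t\le0}v(t,2).\tag{2.2}
$$

The next lemma is the standard Cordes–Campanato argument in one space dimension.

**Lemma 2.1.** *Let $F$ satisfy (F1) on $P$, and let $\varphi\in C(\overline P)$. The problem $u_t=F(t,x,u,u_x,u_{xx})$, with $u=\varphi$ on $\partial_pP$, has a unique solution in $\mathcal W(P)$. It is a Lipschitz function of the boundary data in the supremum norm. With constants depending on the rectangles:*

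*(i) If $\varphi\in W^{1,2}_2(P)$, then $\|u\|_{W^{1,2}_2}\le C(1+\|\varphi\|_{W^{1,2}_2})$.*

*(ii) Every $v\in\mathcal W(P)$ satisfies $\|v\|_{W^{1,2}_2(P')}\le C(\|v\|_\infty+\|\mathcal Lv\|_{L^2(P)})$.*

*(iii) Suppose the $F^n$ satisfy (F1), that $F^n\to F$ for a.e. $(t,x)$ and all $(z,p,q)$, and that the boundary data converge uniformly. Then the solutions converge uniformly.*

*Proof.* Uniqueness and Lipschitz dependence follow from (2.1).

For $f\in L^2(P)$, let $v$ solve $v_t-\Lambda v_{xx}=f$ with $v=0$ on $\partial_pP$. Put $V=e^{-kt}v$. Integration by parts gives

$$
\|e^{-kt}f\|_2^2\ge\|V_t\|_2^2+\Lambda^2\|V_{xx}\|_2^2+2k\Lambda\|V_x\|_2^2+k^2\|V\|_2^2 .
$$

Let $\varphi\in W^{1,2}_2(P)$ and $u=v+\varphi$. The map $q\mapsto F-\Lambda q$ is $(\Lambda-\lambda)$-Lipschitz. Hence, for large $k$,

$$f\mapsto F(\cdot,u,u_x,u_{xx})-\Lambda v_{xx}-\varphi_t$$

is a contraction for the norm $\|e^{-kt}f\|_2$. This gives existence for such $\varphi$, and (i).

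The same argument gives $\|v\|_{W^{1,2}_2}\le C\|\mathcal Lv\|_2$ for $v\in W^{1,2}_2(P)$ vanishing on $\partial_pP$. To get (ii), apply this to $\chi^2v$, where $\chi$ is a cutoff, and use $\|\chi v_x\|_2^2\le C\|v\|_2(\|\chi^2v_{xx}\|_2+\|v\|_2)$. Existence for continuous $\varphi$ follows by approximation, using (2.1) and (ii).

For (iii), Lipschitz dependence reduces us to fixed smooth boundary data. Then $\mathcal L(u^n-u)=(F^n-F)(\cdot,u,u_x,u_{xx})\to0$ in $L^2$, and (2.1) applies. ∎

We remove the Neumann condition by reflection. Extend $g_i$ evenly about $x=R$, and set $F_i(t,2R-x,l,z,p,q)=F_i(t,x,l,z,-p,q)$ for $x<R$. For $w\in C[0,T]$ with $w(0)=g_0(l)$, let $S_{i,l}(w)$ be the solution on $(0,T)\times(0,2R)$ with initial value $g_i(\cdot,l)$ and value $w$ on both sides. By uniqueness it is even about $R$. Thus property 1 of a solution says exactly that

$$u_i(\cdot,\cdot,l)=S_{i,l}(w(\cdot,l)).$$

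Put $D^\varepsilon v(t)=(v(t,\varepsilon)-v(t,0))/\varepsilon$ and $D^0=D$. Define $\beta$ on $[0,2R]$ by $\beta(0)=0$ and $\beta'(x)=\lambda^{-1}\int_x^{2R}e^{\Lambda(y-x)/\lambda}y^{\gamma-1}dy$. Then

$$
0\le\beta(x)\le Cx,\qquad \mathcal L_0\beta\ge x^{\gamma-1}\ge(2R)^{\gamma-1}.\tag{2.3}
$$

**Lemma 2.2 (comparison).** *Let $0\le\varepsilon\le R$, $T'\le T$ and $B\ge0$. Let $E\ge0$ be bounded and Borel on $[0,K]$. Let $y\in C([0,T']\times[0,K])$ satisfy $y(\cdot,K)\le B$. Suppose that:*

- *for each $l$, the functions $z_i(\cdot,\cdot,l)\in\mathcal W((0,T')\times(0,2R))$ equal $y(\cdot,l)$ on both sides, and satisfy $z_i(0,\cdot,l)\le B$ and $\mathcal Lz_i\le E(l)$, where $\mathcal L$ may depend on $i,l$;*
- *for each $\tau>0$, the map $l\mapsto y(\cdot,l)\in C[\tau,T']$ is locally Lipschitz and a.e. differentiable on $[0,K)$, with*
$$-\partial_ly\le\Lambda\big(|y|+\max_i(D^\varepsilon z_i)^+\big)+E(l).$$

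*Then $y(t,l)\le C\big(B+\int_l^KE\big)$ and $z_i\le C(B+\sup E)$.*

*Proof.* Let $m(l)=\max_te^{-\Lambda t}y(t,l)$. By (2.1) and (2.3),

$$
z_i\le e^{\Lambda t}\big(\max(m(l),B)+CE(l)\beta(x)\big).\tag{2.4}
$$

On the set $\{m>B\}$, the maximizing times stay locally away from $0$, so $m$ is locally Lipschitz there. At a maximizing time $t$, equality holds in (2.4) at $x=0$. Hence $D^\varepsilon z_i(t)\le CE(l)$.

For a.e. $l$ in this set we have $m'(l)=e^{-\Lambda t}\partial_ly(t,l)$, and therefore $-m'\le\Lambda m+CE$. Since $m(K)\le B$, Gronwall's lemma and (2.4) finish the proof. ∎

For a solution, $l\mapsto H(\cdot,l,w,Du)$ is a locally bounded Borel map from $[0,K)$ into $C[\tau,T]$. So $w(\cdot,l)$ is an indefinite Bochner integral, and is a.e. differentiable. By (H1), Lemma 2.2 applies to the difference of two solutions with $\varepsilon=0$ and $E=0$. This proves uniqueness in Theorems A and B, and Theorem A(a).

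## 3. Estimates on one edge

Assume (F1) and (F2). Fix $i$, $l$ and $0<\varepsilon\le R$. Let $u=S_{i,l}(w)$, where $|w|,|g|\le M$. Constants may now depend on $M$, but never on $\varepsilon,i,l$. We have $|u|\le C$, and $|\mathcal L_0u|\le C$ for a suitable $\mathcal L_0$.

Write $\delta_hv(t)=v(t)-v(t-h)$ and

$$
[w]_\varepsilon=\max_{0\le h\le t\le T}\frac{t^\theta\,|\delta_hw(t)|}{\max(h,\varepsilon^2)^\theta}.
$$

This is a continuous seminorm on $C[0,T]$.

**Lemma 3.1.** *If $L\ge\max(1,[w]_\varepsilon)$, then $|u(t,x)-w(t)|\le CLt^{-\theta}\max(x,\varepsilon)$.*

*Proof.* Fix $t_0>0$. For $t\le t_0$, the function $B_1=(t_0-t+x^2+\varepsilon^2)^\theta$ satisfies $|\mathcal L_0B_1|\le Cx^{\gamma-1}$. Put

$$B=C_1Lt_0^{-\theta}(B_1+C_2\beta).$$

For large $C_1,C_2$, (2.3) gives $\mathcal L_0B\ge|\mathcal L_0u|$. Also $B\ge|u-w(t_0)|$ on the parabolic boundary: on the sides by the definition of $[w]_\varepsilon$, and at $t=0$ because $B\ge C_1$ there. So this inequality holds throughout. Set $t=t_0$ and use $2\theta>1$. ∎

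**Lemma 3.2 (local estimates).** *Let $0<h\le1$, $x_0\ge0$, $x_1=(x_0-\sqrt h)^+$ and $J=[x_1,x_1+4\sqrt h]$. Suppose $P=[t_0-6h,t_0]\times J\subset(0,T]\times[0,R]$. Suppose also that, for points of $P$,*

$$
|u(t,x)-u(t',x)|\le\begin{cases}m&\text{if }|t-t'|\le h,\\ 2^\theta m&\text{if }|t-t'|\le2h.\end{cases}\tag{3.1}
$$

*Set*

$$
\xi=\min(1,x_0/\sqrt h),\qquad d=h+\sqrt h\operatorname*{osc}_Ju(t_0,\cdot),\qquad\bar\omega=\omega(x_0+4\sqrt h)+\sqrt h .
$$

*Let $\Pi(x)$ be the affine function agreeing with $u(t_0,\cdot)$ at the ends of $J$. There is $\kappa_0\in(0,1)$ such that, for every $\sigma\in(0,1)$:*

*(i) $|u-\Pi|\le C(m+d)$ on $P$.*

*(ii) If $\xi\ge\sigma$, then $|\delta_hu(t_0,x_0)|\le(1-\kappa_0\xi)m+C_\sigma(\bar\omega m+d)$.*

*(iii) If $x_0\le\sqrt h$, then $|\delta_hu(t_0,x_0)|\le\operatorname{osc}_{[t_0-(1+\sigma)h,\,t_0]}w+C_\sigma(\xi m+d)$.*

*Proof.* Use the variables $t=t_0+hs$ and $x=x_1+\sqrt h\,y$. Then $P$ becomes $[-6,0]\times[0,4]$, and $(t_0,x_0)$ becomes $(0,\xi)$. The function $V=u-\Pi$ satisfies $|\mathcal L_0V|\le Cd$, for a rescaled operator with the same bounds.

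Put $k=(5+\Lambda)/\lambda$. Then $\mathcal L_0e^{k(\pm y+ns)}\le0$ whenever $|n|\le5$.

*(i)* Let $A=\max|V(0,\cdot)|$. On $[-1,0]\times[0,4]$ we have $|V|\le m$ on the sides and $|V|\le A+m$ on the bottom. The function

$$B=1-e^{-5k}\big(e^{k(y+5s+1)}-1\big)$$

is a nonnegative supersolution, with $B\ge1$ at $s=-1$ and $B\le1-\kappa$ at $s=0$. Hence $|V|\le AB+m+Cd(s+1)$. This gives $A\le(1-\kappa)A+m+Cd$, so $A\le C(m+d)$. Finally, $|V|\le A+6m$ on $P$.

*(ii)* For either sign, put

$$Z(s,y)=m\pm\big(V(s,y)-V(s-1,y)\big)\ge0\quad\text{on }P'=(-4,0)\times(\sigma/2,3).$$

Let $\Phi(s,y,q)=hF_i(t,x,l,0,0,q/h)$. By (F1),

$$V_s=\Phi(s,y,V_{yy})+O\big(d+\sqrt h\,|V_y|\big).$$

By (F2), $|\Phi(s,y,q)-\Phi(s-1,y,q)|\le\bar\omega|q|+\Lambda h$. Subtracting the equations at times $s$ and $s-1$ gives $Z_s-\tilde aZ_{yy}=\mathcal R$, where $\lambda\le\tilde a\le\Lambda$ and

$$
|\mathcal R|\le C\bar\omega\big(|V_{yy}(s,y)|+|V_y(s,y)|+|V_y(s-1,y)|\big)+Cd .
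$$

By (i) and Lemma 2.1(ii), $\|\mathcal R\|_{L^2(P')}\le C_\sigma(\bar\omega m+d)$.

Let $Z^0$ solve $Z^0_s=\tilde aZ^0_{yy}$ in $P'$, with $Z^0=Z$ on $\partial_pP'$. By (2.1), $Z^0\ge0$ and $|Z-Z^0|\le C\|\mathcal R\|_2$. The second bound in (3.1) gives

$$Z(-2,2)+Z(-3,2)\ge(2-2^\theta)m.$$

Therefore (2.2) yields

$$\mu:=\min_{-1\le s\le0}Z^0(s,2)\ge\kappa m-C\|\mathcal R\|_2,$$

with $\kappa$ independent of $\sigma$. Comparison on $(-1,0)\times(\sigma/2,2)$ gives

$$Z^0\ge\mu e^{-2k}\big(e^{k(y-\sigma/2+2s)}-1\big).$$

Since $\xi-\sigma/2\ge\xi/2$, we obtain $Z(0,\xi)\ge\kappa_0\xi m-C\|\mathcal R\|_2$. This is (ii).

*(iii)* Here $x_1=0$ and $V(s,0)=w(t)-w(t_0)$. For $j=0,1$, consider the rectangle $(-j-\sigma,-j)\times(0,4)$. On it, $1-e^{-k(y-s-j)}$ is a nonnegative supersolution. It is at least $1-e^{-k\sigma}$ on the bottom and the right side, and at most $k\xi$ at $(-j,\xi)$. By (i) and comparison,

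$$
\min_{[-j-\sigma,-j]}V(\cdot,0)-C_\sigma(\xi m+d)\le V(-j,\xi)\le\max_{[-j-\sigma,-j]}V(\cdot,0)+C_\sigma(\xi m+d).
$$

Subtract these bounds for $j=0$ and $j=1$. ∎

Below, $o(1)$ denotes a quantity tending to $0$ as $L\to\infty$, uniformly in $\varepsilon,w,i,l$, with the auxiliary parameters fixed.

**Lemma 3.3 (transfer of the modulus).** *For each $\sigma\in(0,1)$ there are $\eta\in(0,1/5]$ and $L_\sigma\ge1$ with the following property. If $L\ge\max(L_\sigma,[w]_\varepsilon)$, then*

$$
|\delta_hu(t,x)|\le(1+\sigma)Lt^{-\theta}\max(\sqrt h,\varepsilon,\eta x)^{2\theta}\qquad(0<h\le t\le T,\ 0\le x\le R).
$$

*Proof.* Put $\nu=\sigma/8$. Choose $\xi_0\in(0,1)$ with $4C_\nu\xi_0\le\nu$, where $C_\nu$ comes from Lemma 3.2(iii). Then choose $\eta\le1/5$ with $(1-\kappa_0\xi_0)(1+4\eta)^2<1$.

Let $N$ be the maximum of $t^\theta|\delta_hu(t,x)|\max(\sqrt h,\varepsilon,\eta x)^{-2\theta}$. Because $\varepsilon>0$, it is attained at some $(t_0,x_0,h)$. Suppose $N>(1+\sigma)L$. Put

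$$r=\max(\sqrt h,\varepsilon,\eta x_0),\qquad m_0=|\delta_hu(t_0,x_0)|=Nt_0^{-\theta}r^{2\theta}.$$

Since $m_0\le C$, we have $r^2/t_0=o(1)$. So $h$, $h/t_0$, $x_0$ and $\bar\omega$ are all $o(1)$. In particular, for large $L$ the box $P$ of Lemma 3.2 lies in $(0,T]\times[0,R]$.

On $P$ we have $\eta x\le(1+4\eta)r$. By the definition of $N$, (3.1) holds with

$$m=\big((1+4\eta)^2+o(1)\big)m_0\le4m_0.$$

Lemma 3.1 gives $d\le C_\eta Lt_0^{-\theta}r^2=o(1)m_0$, since $\theta<1$.

If $\xi\ge\xi_0$, Lemma 3.2(ii) with parameter $\xi_0$ gives

$$1\le(1-\kappa_0\xi_0)(1+4\eta)^2+o(1).$$

If $\xi<\xi_0$, Lemma 3.2(iii) with parameter $\nu$ gives

$$1\le(1+\nu)\frac LN+\nu+o(1)\le\frac{1+\nu}{1+8\nu}+\nu+o(1).$$

Both inequalities are false for large $L$. ∎

**Lemma 3.4.** *If $L\ge\max(1,[w]_\varepsilon)$, then*

$$
|\delta_hu(t,x)|\le CLt^{-\theta}(h+x^2+\varepsilon^2)^\theta\qquad(0\le x\le R),\tag{3.2}
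$$

$$
|D^xu(t)-D^\rho u(t)|\le CLt^{-\theta}\rho^\gamma\qquad(\varepsilon\le x\le\rho\le R).\tag{3.3}
$$

*Proof.* For (3.2), apply Lemma 3.3 with $\sigma=1/2$ and with $LL_{1/2}$ in place of $L$.

For (3.3), let $\Pi$ be the chord of $u(t,\cdot)$ over $[0,\rho]$. We claim that

$$|u(t,\cdot)-\Pi|\le CLt^{-\theta}\rho^{2\theta}\quad\text{on }[0,\rho].$$

Put $h=\rho^2/16$. If $h>\min(1,t/12)$, the claim follows from $|u|\le C$. Otherwise apply Lemma 3.2(i) with $x_0=0$, bounding $m$ by (3.2) and $d$ by Lemma 3.1.

Dividing by $x$ proves (3.3) when $x\ge\rho/2$. The general case follows by summing over dyadic scales. ∎

**Proposition 3.5 (strict inequality for the flux).** *There are $\kappa_1,L_1>0$ with the following property. Suppose $L=[w]_\varepsilon\ge L_1$ and the maximum is attained at $(t,h)$. Put $r=\max(\sqrt h,\varepsilon)$ and $\varsigma=\operatorname{sgn}\delta_hw(t)$. Then*

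$$
\varsigma\,\delta_hD^\varepsilon u(t)\le-\kappa_1Lt^{-\theta}r^\gamma .
$$

*Proof.* Let $m_0=|\delta_hw(t)|=Lt^{-\theta}r^{2\theta}$. As before, $r^2/t=o(1)$. Let $\xi_0\in(0,1)$ be a constant chosen below, and put

$$x=\max(\varepsilon,\xi_0r),\qquad\sigma=\kappa_0\xi_0/4.$$

Apply Lemma 3.2 at $(t,x)$. Its box lies within distance $5r$ of the vertex. Since $\eta\le1/5$, Lemma 3.3 gives (3.1) with $m=(1+\sigma+o(1))m_0$. Also $\bar\omega=o(1)$, $d=o(1)m_0$ and $\xi\ge x/r\ge\xi_0$. For large $L$, part (ii) with parameter $\xi_0$ gives

$$
|\delta_hu(t,x)|\le\Big(1+\sigma+o(1)-\frac{\kappa_0x}{r}\Big)m_0\le\Big(1-\frac{\kappa_0x}{2r}\Big)m_0 .
$$

Thus $\varsigma\,\delta_hD^xu(t)\le-\kappa_0m_0/(2r)$. As $m_0/r=Lt^{-\theta}r^\gamma$, we are done if $x=\varepsilon$.

Otherwise $x=\xi_0r$. Applying (3.3) at the times $t$ and $t-h\ge t/2$ gives

$$|\delta_hD^\varepsilon u(t)-\delta_hD^xu(t)|\le C\xi_0^\gamma m_0/r,$$

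with $C$ independent of $\xi_0$. Choose $\xi_0$ so that $C\xi_0^\gamma\le\kappa_0/4$, and take $\kappa_1=\kappa_0/4$. ∎

## 4. Proof of Theorem A

In Steps 1–4 the data are compatible.

**Step 1. An approximate problem.** Take $\varepsilon\in(0,R]$ with $\varepsilon\|\partial_x^2g\|_\infty\le1$, and put

$$H^\varepsilon(t,l,z,p)=H\big(t,l,z,p+Dg(l)-D^\varepsilon g(l)\big).$$

This function satisfies (H1)–(H3) with $2\Lambda$ in place of $\Lambda$. We solve

$$
w^\varepsilon(t,l)=\psi(t)+\int_l^KH^\varepsilon(t,l',w^\varepsilon,D^\varepsilon u^\varepsilon)\,dl',\qquad u_i^\varepsilon(\cdot,\cdot,l)=S_{i,l}(w^\varepsilon(\cdot,l)).\tag{4.1}
$$

Let $X=\{W\in C[0,T]:W(0)=0\}$. For $W\in X$ and $w=g_0(l)+W$, define

$$\mathcal H(l,W)=H^\varepsilon\big(\cdot,l,w,(D^\varepsilon S_{i,l}(w))_i\big)-H(0,l,g_0,Dg)\in X.$$

By Lemma 2.1, $\mathcal H$ is Lipschitz in $W$ and bounded at $W=0$, uniformly in $l$.

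The map $\mathcal H$ is also Borel. Indeed, the graph of $(l,W)\mapsto S_{i,l}(g_0(l)+W)\in\mathcal W$ is defined by the boundary conditions and by

$$\iint\min\big(1,|u_t-F_i(t,x,l,u,u_x,u_{xx})|\big)\,dx\,dt=0.$$

This integral is Borel in $l$ and continuous in $u\in\mathcal W$, so the graph is Borel. A map between Polish spaces with a Borel graph is Borel [Ke, Theorem 14.12].

Picard iteration now solves $W(l)=\psi-\psi(0)+\int_l^K\mathcal H(l',W(l'))\,dl'$ in $X$. By (1.4), $w^\varepsilon=g_0+W$ solves (4.1). Lemma 2.2, applied to $\pm u^\varepsilon$, gives

$$|u^\varepsilon|\le C(1+\|g\|_\infty+\|\psi\|_\infty)=:M.$$

**Step 2. Smoothing in $l$.** The function $L(l)=[w^\varepsilon(\cdot,l)]_\varepsilon$ is Lipschitz. Consider $l$ at which both $L$ and $l\mapsto w^\varepsilon(\cdot,l)$ are differentiable, and at which $L=L(l)$ is large. With $t,h,r,\varsigma$ as in Proposition 3.5,

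$$L'=t^\theta r^{-2\theta}\,\varsigma\,\delta_h\partial_lw^\varepsilon(t,l),\qquad r\le CL^{-1/(2\theta)}.$$

Apply Proposition 3.5 on every edge. Hypotheses (H1)–(H3) give

$$
-\varsigma\,\delta_h\partial_lw^\varepsilon\le-\lambda\kappa_1Lt^{-\theta}r^\gamma+CLt^{-\theta}r^{1+\gamma}+Cr^\gamma\big(1+|D^\varepsilon u^\varepsilon(t,l)|\big).
$$

By (3.3) with $\rho=\max(r,L^{-1/2})$,

$$|D^\varepsilon u^\varepsilon(t,l)|\le C/\rho+CLt^{-\theta}\rho^\gamma=o(1)Lt^{-\theta}.$$

The negative term therefore dominates. So there is $L_*$, independent of $\varepsilon$, such that

$$L'\ge\kappa L/r\ge\kappa L^{1+1/(2\theta)}\quad\text{a.e. on }\{L>L_*\}.$$

If $L(l)>L_*$, it follows that $L$ increases on $[l,K]$ and that $(L^{-1/(2\theta)})'\le-\kappa$ there. Hence

$$
L(l)\le\max\Big\{L_*,\ \min\big([\psi]_\varepsilon,\ C(K-l)^{-2\theta}\big)\Big\}.\tag{4.2}
$$

By Lemma 3.4, for $t,t'\ge\tau>0$ and $l\le K-\tau$,

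$$
\begin{aligned}
|u_i^\varepsilon(t,x,l)-u_i^\varepsilon(t',x,l)|&\le C_\tau(|t-t'|+x^2+\varepsilon^2)^\theta&&(0\le x\le R),\\
|D^xu^\varepsilon(t,l)-D^\rho u^\varepsilon(t,l)|&\le C_\tau\rho^\gamma&&(\varepsilon\le x\le\rho\le R).
\end{aligned}\tag{4.3}
$$

Here $C_\tau$ depends on the data only through $M$.

**Step 3. Estimates up to $t=0$ and $l=K$.** For $-1\le t<0$, set $u^\varepsilon=g$, $\psi(t)=\psi(0)$ and $H^\varepsilon(t,\cdot)=H^\varepsilon(0,\cdot)$. For these times also set

$$F_i(t,x,l,z,p,q)=F_i(0,x,l,z,p,q)-F_i(0,x,l,g_i,\partial_xg_i,\partial_x^2g_i),$$

using a bounded Borel version of $\partial_x^2g_i$. The hypotheses persist with a larger $\Lambda$.

By uniqueness in Lemma 2.1 and by (1.4), the extended $u^\varepsilon$ solves (4.1) on $[-1,T]$. Apply Step 2 on this interval. The weight is now $(t+1)^\theta$, and $[\psi]_\varepsilon\le C\|\psi\|_{C^\theta}$. Thus (4.2) gives (4.3) with $\tau=0$, with a constant depending on the data but not on $\varepsilon$.

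**Step 4. The limit $\varepsilon\to0$.** By (4.3) with $\tau=0$ and $\rho=R$, the functions $D^\varepsilon u^\varepsilon$ are uniformly bounded. So $w^\varepsilon$ is uniformly Lipschitz in $l$. Along a sequence $\varepsilon\to0$ it is also equicontinuous in $t$, by (4.3).

A subsequence converges uniformly to some $w$. By Lemma 2.1, $u_i^\varepsilon$ converges uniformly to $u_i:=S_{i,l}(w(\cdot,l))$. The limit satisfies (4.3) with $\varepsilon=0$. Hence $Du$ exists as the uniform limit of $D^\rho u$, it is bounded and continuous in $t$, and (1.5) holds. Finally, for $\rho\ge\varepsilon$,

$$|D^\varepsilon u^\varepsilon-Du|\le C\rho^\gamma+|D^\rho(u^\varepsilon-u)|.$$

So $D^\varepsilon u^\varepsilon\to Du$ uniformly. Passing to the limit in (4.1) gives (1.2).

**Step 5. Admissible data.** We first show that compatible data are uniformly dense among admissible data.

Approximate $g_0,\psi$ by smooth $\tilde g_0,\tilde\psi$ with $\tilde\psi(0)=\tilde g_0(K)$. Using equicontinuity and a fine partition of unity in $x$, approximate $g_i-g_0$ by Borel functions $k_i(x,l)$ that are bounded in $C^2_x$, vanish near $x=0$, and are constant in $x$ near $R$. By (H2), the equation

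$$\tilde g_0'(l)+H\big(0,l,\tilde g_0(l),s(l)\mathbf 1\big)=0$$

has a unique solution $s(l)$, which is bounded and Borel. Choose a smooth $\chi$ vanishing near $R$, with $\chi(0)=0$, $\chi'(0)=1$ and $\|\chi\|_\infty\|s\|_\infty$ small. Then

$$\tilde g_i=\tilde g_0+k_i+s(l)\chi(x)$$

and $\tilde\psi$ are compatible and close to $g_i,\psi$.

Now take compatible data converging to $(g,\psi)$. By (a), their solutions $u^n$ converge uniformly to some $u$. For each $\tau>0$ they satisfy (4.3) with $\varepsilon=0$ and a common constant. As in Step 4, $Du^n\to Du$ locally uniformly on $(0,T]\times[0,K)$. Thus $u$ is a solution and satisfies (1.5).

**Step 6. Part (c).** Continuity of $u$ follows from Lemma 2.1(iii). Then $Du$ is continuous, as a locally uniform limit of the $D^\rho u$. The integrand in the integrated form of (1.2) is therefore continuous. ∎

## 5. Proofs of Theorem B and Corollary C

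In this section constants may depend on the data.

**Proof of Theorem B.** First let $u=S_{i,l}(w)$ with $w$ Lipschitz, and put $A=1+\operatorname{Lip}w$. We claim that

$$
|u_t|+|u_x|+|u_{xx}|\le CA.\tag{5.1}
$$

Lemma 2.1(i), with $\varphi=g_i+w(t)-w(0)$, gives $\|u\|_{W^{1,2}_2}\le CA$. Comparison with $CAte^{\Lambda t}$ gives $|u-g_i|\le CAt$. So $z=u(\cdot+h,\cdot)-u$ satisfies $|z|\le CAh$ on the parabolic boundary, and $\|\mathcal Lz\|_2\le CAh$. By (2.1), $|u_t|\le CA$.

The equation now gives $|u_{xx}|\le C(A+|u_x|)$. Since $u_x(t,R)=0$, Gronwall's lemma in $x$ proves (5.1).

Step 1 of Section 4 used neither (F2) nor (H2), so (4.1) has a solution. By (5.1), its Picard iterates, started from $\psi-\psi(0)$, satisfy

$$\operatorname{Lip}W_{n+1}(l)\le\operatorname{Lip}\psi+C_\varepsilon\int_l^K(1+\operatorname{Lip}W_n).$$

Hence $A(l)=1+\operatorname{Lip}w^\varepsilon(\cdot,l)$ is bounded for each $\varepsilon$. It is lower semicontinuous, and so Borel.

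To bound $A$ independently of $\varepsilon$, we use Lemma 2.2 twice. First apply it on $[0,h]$ to $\pm(u^\varepsilon-g)-C_1t$, with $C_1$ large. By (1.4) we may take $B=0$ and $E=Ch$. This gives $|u^\varepsilon(h,\cdot)-g|\le Ch$.

Next apply it on $[0,T-h]$ to $\pm(u^\varepsilon(\cdot+h,\cdot)-u^\varepsilon)$. By (5.1) we may take $B=Ch$ and $E(l)=ChA(l)$. This gives

$$A(l)\le C+C\int_l^KA.$$

Thus $A\le C$. By (5.1), the estimates (4.3) hold with $\tau=0$. Step 4 then produces a solution with the stated bounds. ∎

**Proof of Corollary C.** *(a)* The class in [MO1] requires, for some $\mu\in(0,1)$:

- Hölder continuity, with exponents $(\mu/2,\mu,\mu/2)$ in $(t,x,l)$, of $u$ on the closed domain, of $\partial_xu$ and $\partial_lw$ away from $l=K$, and of $\partial_tu$ and $\partial_x^2u$ locally in the interior;
- boundedness of $\partial_tu$ and $\partial_x^2u$, and $\partial_lu\in L^q$ for all $q<\infty$.

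Let $z=u_i(\cdot,\cdot,l)-u_i(\cdot,\cdot,l')$. It solves the linear equation at level $l$ with source

$$
(\Delta a_i)\,\partial_x^2u_i(l')-(\Delta b_i)\,\partial_xu_i(l')-(\Delta c_i)\,u_i(l')+\Delta f_i,\tag{5.2}
$$

where $\Delta$ denotes the value at $l$ minus the value at $l'$. By Theorem B, this source and the boundary values of $z$ are $O(|l-l'|)$. By (2.1), $u$ is Lipschitz in $l$, and hence in all variables.

Interpolation with the bound on $\partial_x^2u$ shows that $\partial_xu$ is $1/2$-Hölder in $(t,l)$ and Lipschitz in $x$. By (1.2), $\partial_lw$ is $1/2$-Hölder.

Interior Schauder estimates [Li, Chapter IV] bound $u_i(\cdot,\cdot,l)$ locally in $C^{1+\mu/2,2+\mu}$, uniformly in $l$, for each $\mu<1$. So (5.2) is locally $O(|l-l'|^{1/2})$ in $C^{1/4,1/2}$. The same estimates, applied to $z$, show that $\partial_tu$ and $\partial_x^2u$ are locally $1/2$-Hölder in $l$.

*(b)* Divide $z$ by $l-l'$ and let $(l,l')\to(l_0,l_0)$. The source stays bounded and converges a.e., by (a). The boundary values converge uniformly. By Lemma 2.1(iii), the quotients converge uniformly. Thus $l\mapsto u_i(\cdot,\cdot,l)$ is strictly differentiable at every point in the supremum norm, and is therefore $C^1$.

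*(c)* A solution in that class is continuous up to $l=K$, and equals $S_{i,l}(w(\cdot,l))$ for $0<l<K$. Lemma 2.1(iii) forces $\Psi_i=S_{i,K}(\psi)$. Conversely, if this holds, the solution in (a) has terminal value $\Psi$. ∎

## 6. Proof of Theorem D

Let $Y^j_s=x_s\mathbf 1_{\{i_s=j\}}$. Testing with $x\mathbf 1_{\{i=j\}}$ and its square gives

$$
dY^j=dM^j+b_j\mathbf 1_{\{i_s=j\}}ds+\alpha_j\,d\ell,\qquad d\langle M^j\rangle=2a_j\mathbf 1_{\{i_s=j\}}ds,
$$

where the $M^j$ are martingales. Summing gives $dx=dM+b\,ds+d\ell$, with $d\langle M\rangle=2a\,ds$.

Let $\sigma$ be a stopping time and $p$ a bounded Borel function. On $\{x_\sigma=0\}$ we have the balayage formula of Azéma and Yor (see [RY, Chapter VI]):

$$
p(\sigma,\ell_s)Y_s^j=\int_\sigma^sp(\sigma,\ell_t)\,dY_t^j\qquad(s\ge\sigma).\tag{6.1}
$$

For smooth $p$ this follows from $Y^jd\ell=0$. The general case follows by a monotone class argument.

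Let $G_i(s,x,l)$ be bounded and Borel. Apply Theorem A with $R=K=n$, zero data, $F_i=a_iq+b_ip+G_i$ and $H=\sum\alpha_ip_i$, where all coefficients are evaluated at time $T-t$. Put $v_n(s,\cdot)=u(T-s,\cdot)$.

The data are compatible, so (1.5) holds globally. Lemma 2.2, applied to $\pm u-t\|G\|_\infty$ with $B=E=0$, gives $|v_n|\le T\|G\|_\infty$.

Take $n$ large, and let $\zeta$ be the first time at which $s=T$ or $\max(x_s,\ell_s)\ge n-1$. Put

$$N_s=v_n(s,X_s,\ell_s)+\int_{s_0}^sG(t,X_t,\ell_t)\,dt.$$

We claim that $\mathbb EN_\zeta=N_{s_0}$. Constants may now depend on $n$ and $G$. For small $\varepsilon$, set $\tau_0=s_0$ and

$$
\sigma_k=\inf\{s\ge\tau_{k-1}:x_s=0\}\wedge\zeta,\qquad\tau_k=\inf\{s\ge\sigma_k:x_s=\varepsilon\}\wedge\zeta .
$$

The sum $\sum_k(x_{\tau_k}-x_{\sigma_k})$ has nonnegative terms, and its mean is at most $\Lambda T+n$. Hence the expected number of $k$ with $\sigma_k<\zeta$ is at most $C/\varepsilon$.

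On $[\tau_{k-1},\sigma_k)$, both the edge and $\ell$ are constant. The Itô–Krylov formula [Kr2, §2.10] holds for $W^{1,2}_2$ functions of a one-dimensional Itô process with bounded coefficients and uniformly nondegenerate diffusion. Apply it conditionally on $\mathcal F_{\tau_{k-1}}$, stopping before $x=0$ and $s=T$. Remove the stopping by the boundedness and continuity of $v_n(\cdot,\cdot,l)$. This gives

$$\mathbb E(N_{\sigma_k}-N_{\tau_{k-1}})=0.$$

Now write $\sigma=\sigma_k$, $\tau=\tau_k$ and $\Delta=\tau-\sigma$. Work on $\{\sigma<\zeta\}$, and let $\mathbb E_\sigma$ denote conditional expectation given $\mathcal F_\sigma$. Itô's formula for $x^2$ gives $\mathbb E_\sigma\Delta\le C\varepsilon^2$. The equation for $x$ then gives $\mathbb E_\sigma(\ell_\tau-\ell_\sigma)^2\le C\varepsilon^2$.

Put $p_j=\partial_x(v_n)_j(\cdot,0,\cdot)$. By (1.5),

$$
v_n(\tau,X_\tau,\ell_\tau)=v_n(\sigma,0,\ell_\tau)+\sum_jp_j(\sigma,\ell_\tau)Y^j_\tau+O\big((\varepsilon^2+\Delta)^\theta\big).
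$$

By the vertex equation at the fixed time $\sigma$,

$$
v_n(\sigma,0,\ell_\tau)-v_n(\sigma,0,\ell_\sigma)=-\sum_j\int_\sigma^\tau(\alpha_jp_j)(\sigma,\ell_s)\,d\ell_s .
$$

Combining these identities with (6.1) and the Hölder continuity of $\alpha_j$ in time, we get

$$
N_\tau-N_\sigma=\sum_j\int_\sigma^\tau p_j(\sigma,\ell_s)\,dM_s^j+O\Big((\varepsilon^2+\Delta)^\theta+\Delta^{\gamma/2}(\ell_\tau-\ell_\sigma)\Big).
$$

By the Jensen and Cauchy–Schwarz inequalities, $|\mathbb E_\sigma(N_\tau-N_\sigma)|\le C\varepsilon^{1+\gamma}$. Since $N$ is bounded and the number of cycles is integrable, we may sum over $k$. This gives $|\mathbb EN_\zeta-N_{s_0}|\le C\varepsilon^\gamma$, which proves the claim.

Let $n\to\infty$. Almost surely $\zeta=T$ for large $n$, and $v_n(T,\cdot)=0$. Therefore

$$\mathbb E\int_{s_0}^TG(s,X_s,\ell_s)\,ds=\lim_nv_n(s_0,X_{s_0},\ell_{s_0}).$$

The right side depends only on the starting time and point. By continuity of paths, these determine the one-time distributions. The usual conditioning argument [SV, §6.2] shows that uniqueness of one-time distributions from every starting time and point implies uniqueness in law. ∎

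## 7. Sharpness

Take $a_i=1$, $\alpha_i=1/I$, $b_i=c_i=c_0=0$ and $g=\psi=0$.

**The exponent in (1.5) is optimal.** If $\phi=\phi(t)$, then (1.2) gives

$$(l'-l)\phi(t)=w(t,l')-w(t,l)+\int_l^{l'}\sum_i\alpha_i\partial_xu_i(t,0,\cdot).$$

If (1.5) held with some $\gamma'\in(\gamma,1)$ in place of $\gamma$, then $\phi$ would be locally $\gamma'/2$-Hölder. This is false for $\phi(t)=|t-T/2|^{\gamma/2}$.

**Continuity cannot replace (H3).** We construct continuous $f$ and $\phi$ for which there is no solution.

Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le\chi(0)=1$. Let $U$ be the bounded solution of the heat equation on $\mathbb R\times(0,\infty)$ with boundary value $\chi$ that vanishes for $t\le-1$. Then $|U|\le1$, $|U_x|\le C/x$, and

$$U_x(t,0)=-\frac1{2\sqrt\pi}\int_0^\infty\frac{\chi(t)-\chi(t-s)}{s^{3/2}}\,ds.$$

In particular $\mu:=-U_x(0,0)>0$, and $U_x(t,0)=O(|t|^{-3/2})$ at infinity.

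Choose $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(0)=1$ and $\zeta'(0)=\mu$. Let $\vartheta(x)$ be a smooth cutoff equal to $1$ near $0$ and to $0$ near $R$. Fix $(t_0,l_0)\in(0,T)\times(0,K)$. For large $k_0$, put on every edge

$$
u^n=\vartheta(x)\sum_{k=k_0}^n\frac{2^{-k}}k\,U\big(4^k(t-t_0),2^kx\big)\,\zeta\big(2^k(l-l_0)\big).
$$

Then $u^n$ solves the problem with zero data and smooth sources $f^n,\phi^n$. The $f^n$ involve only derivatives of $\vartheta$, and converge uniformly by the bounds on $U$ and $U_x$. The vertex sources are

$$
\phi^n=\sum_{k=k_0}^n\frac1k\,\Phi\big(4^k(t-t_0),2^k(l-l_0)\big),\qquad\Phi(t,l)=\chi(t)\zeta'(l)+U_x(t,0)\zeta(l).
$$

Since $\Phi(0,0)=0$, we have $|\Phi|\le C\min(\rho,1/\rho)$, where $\rho=|t|^{1/2}+|l|$. The tail of the series after $n$ is therefore $O(1/n)$, uniformly. So $f^n,\phi^n$ converge uniformly to continuous functions $f,\phi$.

Suppose the limit problem had a solution. Lemma 2.2 would give $w=\lim w^n$, and hence

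$$2^j\big(w(t_0,l_0+2^{-j})-w(t_0,l_0)\big)=\mu\log j+O(1).$$

But the vertex equation makes $w(t_0,\cdot)$ locally Lipschitz. This is a contradiction.

## References

[BLT] G. Barles, O. Ley, E. Topp, *Degenerate elliptic PDEs on a network with Kirchhoff conditions*, arXiv:2509.12848.

[vB] J. von Below, *Classical solvability of linear parabolic equations on networks*, J. Differential Equations 72 (1988).

[Ca] L. Caffarelli, *Interior a priori estimates for solutions of fully non-linear equations*, Ann. of Math. 130 (1989).

[FL] N. Frikha, L. Li, *Weak uniqueness and density estimates for SDEs with coefficients depending on some path-functionals*, arXiv:1707.01295.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[Ke] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

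[KNV] A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007).

[Kr1] N. V. Krylov, *Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation*, Siberian Math. J. 17 (1976).

[Kr2] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.

[KS] N. V. Krylov, M. V. Safonov, *A certain property of solutions of parabolic equations with measurable coefficients*, Math. USSR-Izv. 16 (1981).

[Li] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[MO1] M. Martinez, I. Ohavi, *Well posedness of linear parabolic partial differential equations posed on a star-shaped network with local time Kirchhoff's boundary condition at the vertex*, arXiv:2304.08017.

[MO2] M. Martinez, I. Ohavi, *Martingale problem for a Walsh spider process with spinning measure selected from its own local time*, arXiv:2310.19354.

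[O1] I. Ohavi, *Quasi linear parabolic PDE posed on a network with non linear Neumann boundary condition at vertices*, arXiv:1807.04032.

[O2] I. Ohavi, *Comparison principle for Walsh's spider HJB equations with non linear local time Kirchhoff's boundary transmission*, arXiv:2312.01362.

[O3] I. Ohavi, *Stochastic scattering control of Walsh spider diffusions and nonlinear local time Kirchhoff conditions*, arXiv:2501.18057.

[O4] I. Ohavi, *Well-posedness of fully nonlinear PDEs on star-shaped networks with nonlinear Kirchhoff conditions*, arXiv:2510.14364.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[SV] D. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
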